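\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\nopagebreak\bigskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{A Calder\'on--Zygmund operator that has no invariant subspace in any weighted $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the invariant subspace problem for Calder\'on--Zygmund operators in the negative. We construct one singular integral operator on $\R^d$, with a real kernel satisfying the standard estimates of all orders, that has no nontrivial closed invariant subspace in $L^p(w)$ for any $1<p<\infty$ and any $w\in A_p$, and none in the Hardy space $H^1$. It is a pseudodifferential operator of order zero and type $(1,1)$. The general scheme is that of the recent Hilbert space counterexample. We add to it a perturbation lemma in which the dimension does not depend on the accuracy, and a way of copying wavelet matrices that works for all Muckenhoupt weights at once.
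\end{abstract}

\noindent{\bf Contents}

\medskip

\noindent
0. The question and the answer\\
I. Wavelets and the spaces $X$\\
II. One Jordan block that imitates many\\
III. Packing replicas into the unit cube\\
IV. The tower\\
V. Uniform estimates: weights\\
VI. Uniform estimates: $H^1$\\
VII. The symbol of a replicated matrix\\
VIII. Construction of $T$\\
IX. Good and bad signs\\
X. Gluing the tests together\\
XI. Extrapolation

\sect{0. The question and the answer}

By a Calder\'on--Zygmund operator we mean a bounded operator $T$ on $L^2(\R^d)$ such that $Tf(x)=\int k(x,y)f(y)\,dy$ off the support of $f$, where
$$
|\partial_x^\alpha\partial_y^\beta k(x,y)|\le \frac{C_{\alpha\beta}}{|x-y|^{d+|\alpha|+|\beta|}}\,. \eqno{(CZ)}
$$
Usually $(CZ)$ is required only for $|\alpha|+|\beta|\le1$; we will have it for all $\alpha,\beta$. Such an operator is bounded on $L^p(w)$ for every $1<p<\infty$ and every Muckenhoupt weight $w\in A_p$ (see [St]). So one can ask:

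\medskip

{\it Must a Calder\'on--Zygmund operator have a nontrivial closed invariant subspace in $L^2$, or at least in one of the spaces $L^p(w)$?}

\medskip

The familiar examples point to ``yes''. Convolution operators are diagonalized by the Fourier transform. Operators commuting with a nonzero compact operator are covered by Lomonosov's theorem [Lo]. Peller [Pe] found invariant subspaces for many Toeplitz operators with piecewise continuous symbols. Guo, Jiang, Wang and Zhu [GJWZ] treat trace class perturbations of subnormal operators.

For general operators the answer is ``no''. Enflo [En] and Read [Re] gave counterexamples on nonreflexive Banach spaces. In 2026, after OpenAI's example without hyperinvariant subspaces [Op], Claude (Anthropic) [Cl] constructed a counterexample on Hilbert space. Tao's exposition [Ta] explains it and lists the refinements that followed. The closest to our subject are Badea's quasinilpotent and real examples, and Tradacete's positive operator on $L^2[0,1]$. Badea, Calderaro, Noor and Viana Reis [BCNV] removed closed invariant subsets as well.

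A unitary map moves any of these Hilbert space examples to $L^2(\R^d)$, but it gives no control of the kernel and no information about the other spaces. To the best of our knowledge the question above has been open. Here is the answer.

\st{Main Theorem:} For every $d\ge1$ there is a Calder\'on--Zygmund operator $T$ on $\R^d$, with a real kernel satisfying $(CZ)$ for all $\alpha,\beta$, such that

\smallskip
1) for every $1<p<\infty$ and every $w\in A_p$, the only closed subspaces of $L^p(w)$ invariant under $T$ are $\{0\}$ and $L^p(w)$;

\smallskip
2) $T$ is bounded on $H^1(\R^d)$ and has no nontrivial closed invariant subspace there;

\smallskip
3) $T$ and $T^*$ are pseudodifferential operators with symbols in $S^0_{1,1}$.

\medskip

The scalars may be real or complex. The same operator serves many other spaces.

\st{Theorem (on function spaces):} Let $Y$ be a separable Banach function space on $\R^d$ such that the Hardy--Littlewood maximal operator is bounded on $Y$ and on its associate space $Y'$. Then $T$ is bounded on $Y$ and has no nontrivial closed invariant subspace in $Y$.

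\medskip

Let us say what is borrowed. The scheme of the proof comes from [Cl], as presented in [Ta] and [BCNV]. One builds a tower of nilpotent matrices, each close to a direct sum containing two copies of the previous one. The new matrix is a single Jordan block in which one copy precedes the other, and yet polynomials in it act almost independently on the two copies. An average over all choices of copies then shows that every nonzero vector is cyclic.

Two obstacles separate this scheme from the Main Theorem.

The first is the kernel. A matrix of small norm in a wavelet basis need not have a small kernel: the norm has to be small {\it compared with the size and shape of the set of wavelets involved}. But in [Ta] and [BCNV] the dimension grows when the perturbation is made smaller. Section II gives another finite-dimensional step, in which the dimension is fixed first and the accuracy afterwards.

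The second obstacle is that the averaging rests on orthogonality, and a weight destroys orthogonality. If the second copy is placed somewhere, a weight can be very large or very small exactly there. So we spread the second copy over many small replicas, of different sizes, which fill almost all of the unit cube. After that only averages of $w$ and $w^{-1}$ enter the estimates, and the $A_2$ condition is what one needs. (For unweighted $L^2$ alone this part would be unnecessary.) From $L^2(w)$ we pass to the other function spaces by Rubio de Francia's algorithm [RdF].

\st{What remains.} We do not obtain an antisymmetric kernel, and we prove nothing about Toeplitz or Hankel operators.

\sect{I. Wavelets and the spaces $X$}

Let $Q_0=[0,1)^d$. We write $\ell(I)$ for the side length of a cube $I$, and $\langle w\rangle_I$ for the average of $w$ over $I$. Let $\La$ be the set of pairs $\la=(I,e)$, where $I=I(\la)$ is a dyadic cube and $1\le e\le 2^d-1$. Let $\{\psi_\la\}_{\la\in\La}$ be Meyer's orthonormal wavelet basis [Me]. The functions $\psi_\la$ are real Schwartz functions, and their Fourier transforms have compact supports that miss the origin.

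A {\it similarity} is a map $A(x)=2^{-j}x+b$ with an integer $j\ge0$; the number $2^{-j}$ is its {\it ratio}. If $A(I)$ is dyadic, we put $A\la=(A(I),e)$. Then
$$
\psi_{A\la}=|A(Q_0)|^{-1/2}\,\psi_\la\circ A^{-1}.
$$

We identify a function with the sequence $(f_\la)$ of its wavelet coefficients, and write $\langle f,g\rangle=\sum f_\la\overline{g_\la}$. A norm without a subscript is the norm of $L^2$, or the operator norm in $L^2$. We use two classical facts.

\medskip

{\it (A) If $w\in A_2$, then $f\mapsto(f_\la)$ is an isomorphism of $L^2(w)$ onto the weighted space $\ell^2(v)$, where $v_\la=\langle w\rangle_{I(\la)}$} (see [Le], [GM]). Its dual is $\ell^2(1/v)$.

\smallskip

{\it (B) The wavelets form an unconditional basis of $H^1$. The dual space $\BMO$ consists of the sequences for which}
$$
\|g\|_{\BMO}^2:=\sup_{P\text{ dyadic}}\frac{\|g\|_P^2}{|P|}<\infty,\qquad \text{where }\ \|g\|^2_P:=\sum_{I(\la)\subset P}|g_\la|^2
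$$
(see [Me], Chapter 5).

\medskip

Until Section XI the letter $X$ stands for one of the complex spaces $L^2(w)$, $w\in A_2$, or $H^1$. We give $L^2(w)$ the norm of $\ell^2(v)$, and $H^1$ the norm dual to $\|\cdot\|_{\BMO}$. In either case the wavelets form an unconditional basis of $X$. Our goal is the following property of $T$:
$$
\begin{gathered}
\text{for every $X$ and all nonzero $f\in X$, $g\in X^*$}\\
\text{there is a polynomial $p$ with } \langle p(T)f,g\rangle\ne0 .
\end{gathered}\eqno{(*)}
$$
It rules out a nontrivial closed invariant subspace, since one could take $f$ in the subspace and $g$ in its annihilator. As $T$ will be real, the same applies to the spaces of real functions.

\sect{II. One Jordan block that imitates many}

In this section all spaces are complexifications of finite-dimensional real spaces, and all operators are real. An operator on a summand is extended by zero to the other summands. From now on {\it every polynomial is assumed to vanish at the origin}.

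\st{Imitation Lemma:} Let $a_1,a_2,a_3$ be nilpotent operators on spaces $F_1,F_2,F_3$. There is a number $M_0$ with the following property. Let $F=F_1\oplus F_2\oplus F_3\oplus F_0$, where $\dim F_0\ge M_0$, and fix a norm on $F$. Then for every $\e>0$ there are a nilpotent operator $t$ on $F$ and polynomials $q_1,q_2$ such that

\smallskip
1) $\|t-(a_1+a_2+a_3)\|<\e$, \ $\|q_1(t)-a_1\|<\e$, \ $\|q_2(t)-a_2\|<\e$;

\smallskip
2) if the $F_1$-component of $x\in F$ is not zero, then every vector of $F_2$ equals $p(t)x$ for some polynomial $p$.

\medskip

Note that $M_0$ does not depend on $\e$.

\st{Proof:} Split $a_1,a_2,a_3$ into Jordan blocks $b_1,\dots,b_s$, of sizes $d_1,\dots,d_s$. List the blocks of $a_1$ first, then those of $a_2$, then those of $a_3$. Put $D=1+\max d_i$ and
$$
P_i=D^{s+1}+D^i,\qquad i=1,\dots,s.
$$
These numbers have the following property.

\smallskip
{\it If $P_{i_1}+\dots+P_{i_h}=rP_i$ and $1\le r<D$, then $i_1=\dots=i_h=i$.}
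\smallskip

Indeed, $rD^{s+1}<rP_i<(r+1)D^{s+1}$. A sum of more than $r$ terms exceeds the right bound, and a sum of fewer than $r$ terms is below the left one. So $h=r$ and $D^{i_1}+\dots+D^{i_r}=rD^i$. Since $r<D$, uniqueness of expansions in base $D$ gives the claim.

Choose progressions of nonnegative integers
$$
\Pi_i=\{k_i,\ k_i+P_i,\ \dots,\ k_i+(d_i-1)P_i\}
$$
so that $\Pi_{i+1}$ lies entirely to the right of $\Pi_i$. Put $M_0=1+\max\Pi_s$. Now number a basis $e_0,\dots,e_{\dim F-1}$ of $F$ as follows. The vectors $e_k$, $k\in\Pi_i$, form the Jordan chain of $b_i$, so that $b_i$ sends each of them to the next one and the last one to $0$. The remaining $e_k$ form a basis of $F_0$. Let $Z$ be the nilpotent shift $e_k\mapsto e_{k+1}$.

Draw an arrow of type $i$ from $k$ to $k+P_i$ whenever both numbers are indices. Call it {\it inner} if both ends belong to $\Pi_i$, and {\it outer} otherwise. Keep only the outer arrows, and collapse each $\Pi_i$ to one vertex.

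The resulting directed graph has no cycles and no loops. Indeed, arrows go to the right, so a cycle must pass through collapsed vertices. Cut it at these vertices. Each piece leads from some $\Pi_i$ to some $\Pi_j$ with $j\ge i$, and since the cycle closes up, $j=i$. Then the piece has length $rP_i$ with $1\le r<d_i$. By the property above all its arrows are of type $i$, so they are inner. This is a contradiction.

Let $\varphi(k)$ be the number of arrows in the longest path of this graph that ends at the vertex containing $k$. The function $\varphi$ is constant on each $\Pi_i$ and increases by at least $1$ along every outer arrow. For $\tau>0$ put $We_k=\tau^{\varphi(k)}e_k$. Then
$$
WZ^{P_i}W^{-1}e_k=\tau^{\varphi(k+P_i)-\varphi(k)}e_{k+P_i},
$$
so $WZ^{P_i}W^{-1}\to b_i$ as $\tau\to0$. Fix a very small $\tau$, then a much smaller $\delta>0$, and define
$$
t=W\bigl(\delta Z+Z^{P_1}+\dots+Z^{P_s}\bigr)W^{-1}.
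$$
This operator is nilpotent and is as close to $\sum b_i=a_1+a_2+a_3$ as we wish.

The polynomial $\delta z+\sum z^{P_i}$ has a nonzero linear term, so it has a formal inverse under composition. Hence $WZW^{-1}$ is a polynomial in $t$. Summing $WZ^{P_i}W^{-1}$ over the blocks of $a_1$, and over the blocks of $a_2$, we get $q_1(t)$ and $q_2(t)$. This proves 1).

Finally, let $k_0$ be the index of the first nonzero coordinate of $x$. The vectors $p(WZW^{-1})x$ fill the span of $\{e_k:k>k_0\}$. If $x$ has a nonzero $F_1$-component, this span contains $F_2$. The lemma is proved.

\sect{III. Packing replicas into the unit cube}

Let $\La'\subset\La$ be finite. Its {\it size} is the least power of two $L\ge2$ such that all cubes $I(\la)$, $\la\in\La'$, lie in $[-L,L)^d$ and have side lengths between $1/L$ and $L$. Its {\it range} is the smallest interval containing these side lengths. If a similarity $A$ takes all these cubes to dyadic cubes, we call $A\La'$ a {\it replica} of $\La'$.

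\st{Packing Lemma:} For every finite $\La'\subset\La$ and every $\delta>0$ there is a finite family $\A$ of similarities of ratio less than $1$ such that

\smallskip
1) the sets $A\La'$, $A\in\A\cup\{\mathrm{id}\}$, are pairwise disjoint replicas, and two of them with different ratios have disjoint ranges;

\smallskip
2) the cubes $A(Q_0)$, $A\in\A$, are disjoint dyadic subcubes of $Q_0$ of total measure at least $1-\delta$.

\st{Proof:} Let $L$ be the size of $\La'$, and put $\ell_i=(4L^2)^{-i}$. At step $i=1,2,\dots$ we look at the similarities
$$
A(x)=\ell_i(x+4Lk),\qquad k\in\Z^d .
$$
They produce replicas. These are disjoint for different $k$, because the images of $[-L,L)^d$ are disjoint. Their ranges lie in $[\ell_i/L,\ell_iL]$, and these intervals are disjoint for $i=0,1,2,\dots$

The cube $A(Q_0)$ sits in a corner of the dyadic cell $A([0,4L)^d)$ and occupies the fraction $(4L)^{-d}$ of it. Before step $i$, the part of $Q_0$ not yet covered by the selected cubes is a union of dyadic cubes of side $\ell_{i-1}\ge4L\ell_i$. So it is a union of cells. Select the similarities corresponding to these cells. The uncovered measure gets multiplied by $1-(4L)^{-d}$, and after finitely many steps it is less than $\delta$. The lemma is proved.

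\sect{IV. The tower}

Put $\La_1=\{(Q_0,1)\}$. Given a finite set $\La_n$, let $\A_n$ be the family provided by the Packing Lemma for $\La'=\La_n$ and $\delta=2^{-n-1}$, and put
$$
\La_{n+1}=\La_n\ \sqcup\ \bigsqcup_{A\in\A_n}A\La_n\ \sqcup\ \La_n^{\rm new}.
$$
The finite sets $\La_n^{\rm new}$ will be chosen in Section VIII. Everything before that section holds for any choice. Denote by $L_n$ the size of $\La_n$, and by $K_n$ the span of $\psi_\la$, $\la\in\La_n$.

\st{Words.} The letter $S$ will always denote a finite set of positive integers. For $S=\{n_1<\dots<n_r\}$ let $\A_S$ consist of the compositions $A_r\circ\dots\circ A_1$ with $A_i\in\A_{n_i}$. In particular, $\A_\emptyset=\{\mathrm{id}\}$. Put
$$
\G_m=\bigcup_{S\subset[m,\infty)}\A_S .
$$
We need three properties.

\medskip

{\it (P1) Different compositions in $\G_m$ give disjoint replicas of $\La_m$. Those with $S\subset[m,N)$ lie in $\La_N$.}

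\smallskip

{\it (P2) For a fixed $S$ the cubes $A(Q_0)$, $A\in\A_S$, are disjoint dyadic subcubes of $Q_0$. Their total measure $\theta_S=\prod_{n\in S}\theta_{\{n\}}$ is at least $1/2$.}

\smallskip

{\it (P3) If $A,A'\in\G_m$ have different ratios, then the ranges of $A\La_m$ and $A'\La_m$ are disjoint.}

\medskip

The first two follow from the Packing Lemma by induction. For the third, insert identity factors so that both compositions have one factor at each level. Let $n$ be the last level at which the ratios of the factors $A_n,A_n'$ differ. The ranges of $A_n\La_n$ and $A'_n\La_n$ are disjoint, and the later factors multiply both ranges by the same number.

\st{The second copy.} For a replica $A\La_m$ let $V_A$ be the isometry $\psi_\la\mapsto\psi_{A\la}$ defined on $K_m$. For $S\subset[m,\infty)$ define on $K_m$
$$
U_S=\theta_S^{-1/2}\sum_{A\in\A_S}|A(Q_0)|^{1/2}\,V_A .
$$
By (P1) these are isometries with mutually orthogonal ranges. Write $U_n=U_{\{n\}}$. Then $U_n$ maps $K_n$ into $K_{n+1}$, and $U_S=U_{n_r}\cdots U_{n_1}$. The operators
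$$
J_n^{\pm}=\frac{I\pm U_n}{\sqrt2}\,:\,K_n\to K_{n+1}
$$
are also isometries with orthogonal ranges.

For $m\le N$ and a string of signs $\om=(\om_m,\dots,\om_{N-1})$ put
$$
J_\om=J_{N-1}^{\om_{N-1}}\cdots J_m^{\om_m}=2^{-(N-m)/2}\sum_{S\subset[m,N)}\om_S\,U_S\,:\,K_m\to K_N,
$$
where $\om_S=\prod_{n\in S}\om_n$. Orthogonality of the Walsh functions $\om_S$ gives
$$
\sum_\om\|J_\om^*f\|^2=\sum_{S\subset[m,N)}\|U_S^*f\|^2 . \eqno{(1)}
$$
The adjoints here take values in $K_m$. They involve only finitely many coefficients of $f$, so they make sense for every sequence.

\st{Replicated matrices.} For an operator $B$ on $K_N$ put
$$
\wh B=\sum_{A\in\G_N}V_ABV_A^* .
$$
This is a block diagonal matrix with a copy of $B$ on each of these replicas of $\La_N$, and zeros elsewhere. Clearly $p(\wh B)=\wh{p(B)}$ for our polynomials.

All that we need to know about the spaces $X$ is in the next lemma.

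\st{Uniformity Lemma:} For every $X$ there is $c=c(X)$, independent of the tower, such that the following holds.

\smallskip
1) For all $m$, all $f\in X$ and all $g\in X^*$,
$$
\sum_{S\subset[m,\infty)}\|U_S^*f\|^2\le L_m^c\|f\|_X^2,\qquad
\sum_{S\subset[m,\infty)}\|U_S^*g\|^2\le L_m^c\|g\|_{X^*}^2 .
$$

2) If $m\le N$, $a_\om$ are operators on $K_m$, and $B=\sum_\om J_\om a_\om J_\om^*$, then
$$
\|\wh B\|_{X\to X}\le L_m^c\,\max_\om\|a_\om\| .
$$

The point is that $N$ does not appear in the bound. The case $m=N$ is allowed, and it says that $\|\wh a\|_{X\to X}\le L_m^c\|a\|$ for every $a$ on $K_m$. The proof takes the next two sections.

\sect{V. Uniform estimates: weights}

Let $X=L^2(w)$, and write $[w]=\sup_I\langle w\rangle_I\langle w^{-1}\rangle_I$, the supremum being over all cubes. The measure $w\,dx$ is doubling. Therefore there is $c_0$, depending only on $[w]$ and $d$, such that
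$$
L_m^{-c_0}\le\frac{v_{A\la}}{\langle w\rangle_{A(Q_0)}}\le L_m^{c_0}\qquad(\la\in\La_m,\ A\in\G_m).
$$
Use (P2) and the inequality $1/\langle w\rangle_I\le\langle w^{-1}\rangle_I$. We get
$$
\sum_{A\in\A_S}|A(Q_0)|\,v_{A\la}\le L_m^{c_0}\langle w\rangle_{Q_0},\qquad
\sum_{A\in\A_S}\frac{|A(Q_0)|}{v_{A\la}}\le L_m^{c_0}\langle w^{-1}\rangle_{Q_0}.
$$
Since $\theta_S\ge1/2$, the Cauchy inequality yields
$$
|(U_S^*f)_\la|^2\le 2L_m^{c_0}\langle w^{-1}\rangle_{Q_0}\sum_{A\in\A_S}|f_{A\la}|^2v_{A\la}.
$$
Sum over $\la\in\La_m$ and $S\subset[m,\infty)$. By (P1) no index $A\la$ is counted twice. Doing the same for $g$, we obtain
$$
\begin{aligned}
\sum_S\|U_S^*f\|^2&\le2L_m^{c_0}\langle w^{-1}\rangle_{Q_0}\|f\|^2_{\ell^2(v)},\\
\sum_S\|U_S^*g\|^2&\le2L_m^{c_0}\langle w\rangle_{Q_0}\|g\|^2_{\ell^2(1/v)} .
\end{aligned}\eqno{(2)}
$$
As $L_m\ge2$, this is the first claim of the lemma.

For the second claim assume that $\|a_\om\|\le1$. By (1) and (2),
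$$
|\langle Bf,g\rangle|\le\sum_\om\|J_\om^*f\|\,\|J_\om^*g\|\le2L_m^{c_0}[w]^{1/2}\|f\|_{\ell^2(v)}\|g\|_{\ell^2(1/v)} .
$$
This takes care of the block of $\wh B$ that lives on $\La_N$. The block on $A\La_N$, $A\in\G_N$, is the same matrix $B$ acting in the space built from the weight $w\circ A$. Since $[w\circ A]=[w]$, the same bound holds for it. The blocks are orthogonal in $\ell^2(v)$, and the second claim follows.

\sect{VI. Uniform estimates: $H^1$}

In this section $\lesssim$ hides a factor $L_m^C$, with $C$ depending only on $d$. Fix $N\ge m$; the sets $S$ run over the subsets of $[m,N)$. Let $A_0\in\G_N$ and $Q=A_0(Q_0)$.

\st{Step 1.} For all $h_S\in K_m$ and every dyadic cube $P$,
$$
\Bigl\|V_{A_0}\sum_SU_Sh_S\Bigr\|_P^2\lesssim\frac{|P|}{|Q|}\sum_S\|h_S\|^2 . \eqno{(3)}
$$
Indeed, the left hand side equals
$$
\sum_S\sum_{\la\in\La_m}\frac{|(h_S)_\la|^2}{\theta_S\,|Q|}\ \sum_{A\in\A_S:\ I(A_0A\la)\subset P}|A_0A(Q_0)| .
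$$
The cubes $A_0A(Q_0)$ in the inner sum are disjoint. Their side lengths and their distances to $P$ are $\lesssim\ell(P)$. So the inner sum is $\lesssim|P|$.

With $A_0=\mathrm{id}$ we get $\|\sum U_Sh_S\|^2_{\BMO}\lesssim\sum\|h_S\|^2$. By duality, and since $N$ is arbitrary, this is the first claim of the lemma for $f\in H^1$.

\st{Step 2.} Let $\|g\|_{\BMO}\le1$. Let $\Omega(A_0)$ be the union of the sets $A_0A\La_m$ over all $S$ and all $A\in\A_S$, and put
$$
\sigma(A_0)=\sum_{\la\in\Omega(A_0)}|g_\la|^2 .
$$
The cubes of $\Omega(A_0)$ have side lengths and distances to $Q$ that are $\lesssim\ell(Q)$. Hence $\sigma(A_0)\lesssim|Q|$. In particular, $\sum_S\|U_S^*g\|^2\le\sigma(\mathrm{id})\lesssim1$, which is the first claim for $g\in\BMO$.

\st{Step 3.} The adjoint of $\wh B$ is a matrix of the same kind. So for the second claim it is enough to show that $\|\wh Bg\|_P^2\lesssim|P|$ when $\|a_\om\|\le1$ and $\|g\|_{\BMO}\le1$.

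The operator $B$ is a contraction in $L^2$. It vanishes on the orthogonal complement of the ranges of the $U_S$, and maps into their sum. Thus the part of $\wh Bg$ on $A_0\La_N$ has the form
$$
V_{A_0}\sum_SU_Sh_S\qquad\text{with}\qquad\sum_S\|h_S\|^2\le\sigma(A_0).
$$
It contributes to $\|\wh Bg\|_P^2$ only if some cube of $\Omega(A_0)$ lies in $P$. Consider only such $A_0$.

{\it Case 1: $\ell(Q)\le\ell(P)$.} All cubes of $\Omega(A_0)$ then have side lengths and distances to $P$ that are $\lesssim\ell(P)$. The sets $\Omega(A_0)$ are disjoint. So the total contribution of this case is at most $\sum\sigma(A_0)\lesssim|P|$.

{\it Case 2: $\ell(Q)>\ell(P)$.} By (3) each such $A_0$ contributes $\lesssim\sigma(A_0)|P|/|Q|\lesssim|P|$. It remains to count them. The range of $A_0\La_N$ contains $\ell(Q)$ and a number not exceeding $\ell(P)$, so it contains $\ell(P)$. By (P3) all these $A_0$ have the same ratio. The corresponding cubes $Q$ are distinct dyadic cubes of one size, at distance $\lesssim\ell(Q)$ from the smaller cube $P$. So there are $\lesssim1$ of them.

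The Uniformity Lemma is proved.

\sect{VII. The symbol of a replicated matrix}

Recall that the operator with symbol $\sigma$ is
$$
f\mapsto(2\pi)^{-d}\int e^{ix\cdot\xi}\sigma(x,\xi)\,\mathcal Ff(\xi)\,d\xi ,
$$
where $\mathcal F$ is the Fourier transform. The class $S^0_{1,1}$ consists of the smooth symbols for which all the seminorms
$$
|\sigma|_r=\max_{|\alpha|+|\beta|\le r}\ \sup_{x,\xi}\ (1+|\xi|)^{|\beta|-|\alpha|}\,|\partial_x^\alpha\partial_\xi^\beta\sigma(x,\xi)|
$$
are finite. The kernel of an operator with such a symbol satisfies $(CZ)$ for all $\alpha,\beta$ ([St], Chapter VII, \S1).

\st{Lemma:} For every $r$ there is a number $H(r,\La_m)$, depending only on $r$ and $\La_m$, such that for every operator $a$ on $K_m$ the symbol $\sigma$ of $\wh a$ satisfies $|\sigma|_r\le H(r,\La_m)\|a\|$.

\st{Proof:} It is enough to consider one matrix entry, $af=\langle f,\psi_{\la'}\rangle\psi_\la$. Its symbol is
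$$
s(x,\xi)=e^{-ix\cdot\xi}\,\psi_\la(x)\,\overline{\mathcal F\psi_{\la'}(\xi)} .
$$
This is a Schwartz function, and it vanishes unless $|\xi|$ lies in a compact subset of $(0,\infty)$. The symbol of $V_AaV_A^*$ is $s(2^jx-k,2^{-j}\xi)$, where $A(Q_0)=2^{-j}(Q_0+k)$, $j\ge0$, $k\in\Z^d$. Different $A\in\G_m$ give different pairs $(j,k)$.

For a given $\xi$ only boundedly many $j$ contribute, and for them $2^j$ is comparable to $1+|\xi|$. A derivative in $x$ costs $2^j$, and a derivative in $\xi$ gains $2^{-j}$. The sum of the absolute values over {\it all} $k\in\Z^d$ is bounded, because $s$ is a Schwartz function. The lemma follows.

\sect{VIII. Construction of $T$}

Together with the sets $\La_n$ we now construct real nilpotent operators $t_n$ on $K_n$, finite sets $\PP_n\ni0$ of polynomials, and numbers $\mu_n,\e_n>0$. The elements of $\PP_n$ will be called {\it tests}. Put
$$
G_n=L_n^{\,n} .
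$$
The reason for this choice is that for every $X$ the constant $L_n^{c(X)}$ of the Uniformity Lemma is at most $G_n$ as soon as $n\ge c(X)$.

Start with $t_1=0$, $\PP_1=\{0\}$, $\mu_1=\e_0=1$. Suppose that $\La_n$, $t_n$, $\PP_n$, $\mu_n$ and $\e_{n-1}$ are known. The order of the following choices is important.

\st{The tolerance.} Choose $\e_n>0$ so that
$$
\e_n\le\frac{\e_{n-1}}2,\qquad\e_n\le\frac{\mu_n}8,\qquad
\e_n\sum_kk|p_k|n^k\le\frac1n\quad\text{for all }p=\sum_kp_kz^k\in\PP_n . \eqno{(4)}
$$

\st{The new wavelets.} The family $\A_n$ depends only on $\La_n$. Consider
$$
D_n=t_n+\sum_{A\in\A_n}V_At_nV_A^*
$$
on the sum of $K_n$ and the spaces $V_AK_n$, $A\in\A_n$. This is the tensor product of $t_n$ with an identity matrix. The subspaces $F_1=J_n^-K_n$ and $F_2=J_n^+K_n$ reduce it, and $D_nJ_n^\pm=J_n^\pm t_n$. Let $F_3$ be the orthogonal complement of $F_1\oplus F_2$ in that sum, and let $a_i$ be the restriction of $D_n$ to $F_i$.

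The Imitation Lemma gives a number $M_0$. Choose $\La_n^{\rm new}$ with at least $M_0$ elements, and so that $\La_{n+1}$ contains the first $n$ elements of a fixed enumeration of $\La$. Let $F_0$ be the span of the new wavelets, and put $D_n=0$ on $F_0$. From this moment $\La_{n+1}$ and $G_{n+1}$ are fixed.

\st{The new matrix.} Apply the Imitation Lemma with a very small $\e$. We get $t_{n+1}$, $q_1$, $q_2$. For $p_-,p_+\in\PP_n$ define the {\it glued} polynomial
$$
p_-\!\vee p_+=p_-\circ q_1+p_+\circ q_2 .
$$
There are finitely many such pairs, and $p(q_i(t_{n+1}))\to p(a_i)$ as $\e\to0$. So if $\e$ is small enough, then
$$
\|t_{n+1}-D_n\|\le\frac{\e_n}{G_{n+1}+H(n,\La_{n+1})}\,, \eqno{(5)}
$$
and, for all $p_-,p_+\in\PP_n$,
$$
\Bigl\|(p_-\!\vee p_+)(t_{n+1})-\sum_{\pm}J_n^\pm\,p_\pm(t_n)\,(J_n^\pm)^*\Bigr\|\le\frac{\e_n}{G_{n+1}}\,. \eqno{(6)}
$$

\st{The new tests.} Write $m=n+1$. Let $\mathcal C_m$ be the compact set of pairs $(x,y)\in K_m\times K_m$ such that
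$$
\|x\|,\|y\|\le mG_m,\qquad\|(J_n^-)^*x\|\ge\frac1m,\qquad\|(J_n^+)^*y\|\ge\frac1m\,.
$$
Take such a pair. By part 2) of the Imitation Lemma, some polynomial in $t_m$ takes $x$ to the orthogonal projection of $y$ onto $F_2$, which is not zero. Multiplying this polynomial by a small positive number, we get $p$ with $\|p(t_m)\|\le1$ and $\langle p(t_m)x,y\rangle>0$.

By compactness there are a finite set $\mathcal R_m$ of polynomials and a number $\mu_m>0$ such that for every $(x,y)\in\mathcal C_m$ some $p\in\mathcal R_m$ satisfies
$$
\|p(t_m)\|\le1,\qquad\operatorname{Re}\langle p(t_m)x,y\rangle\ge\mu_m . \eqno{(7)}
$$
Let $\PP_m$ consist of $\mathcal R_m$ and of all the glued polynomials. This completes the step.

\st{The limit.} Note that $\bigcup_n\La_n=\La$. Every element of $\G_n$ is, in exactly one way, a composition $A'\circ A$ with $A'\in\G_{n+1}$ and $A\in\A_n\cup\{\mathrm{id}\}$. So replicating $D_n$, as an operator on $K_{n+1}$, gives the same matrix as replicating $t_n$. Put $T_n=\wh{t_n}$ and $E_n=t_{n+1}-D_n$. Then $T_{n+1}-T_n=\wh{E_n}$, and we define
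$$
T=\lim_{n\to\infty}T_n=\sum_{n\ge1}\wh{E_n}.
$$

By (5) and the Uniformity Lemma, each term is bounded on $X$, and $\|\wh{E_n}\|_{X\to X}\le\e_n$ for $n\ge c(X)$. Thus the series converges in the operator norm of every $X$, in particular of $L^2$, and
$$
\|T-T_N\|_{X\to X}\le2\e_N\qquad\text{for }N\ge c(X).
$$

By (5) and Section VII, the series of symbols converges in every seminorm $|\cdot|_r$. The same is true for the adjoints. So $T$ is a Calder\'on--Zygmund operator with a real kernel, and part 3) of the Main Theorem holds.

Finally, let $N\ge c(X)$ be larger than $\sup_n\|T_n\|_{X\to X}$. Then $\|T^k-T_N^k\|_{X\to X}\le2\e_NkN^{k-1}$, and (4) gives
$$
\|p(T)-p(T_N)\|_{X\to X}\le\frac2N\qquad\text{for all }p\in\PP_N . \eqno{(8)}
$$

\sect{IX. Good and bad signs}

We begin the proof of $(*)$. Fix $X$, and fix $f\in X$, $g\in X^*$ of norm $1$.

For $2\le m<N$ let $\om=(\om_m,\dots,\om_{N-1})$ be independent random signs, each equal to $\pm1$ with probability $1/2$. Define random vectors in $K_m$ by
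$$
x_\om=2^{(N-m)/2}J_\om^*f=\sum_{S\subset[m,N)}\om_S\,U_S^*f,\qquad y_\om=2^{(N-m)/2}J_\om^*g .
$$
Call $\om$ {\it good} if $(x_\om,y_\om)\in\mathcal C_m$, and {\it bad} otherwise.

\st{Lemma:} The probability that $\om$ is bad tends to $0$ as $m\to\infty$, uniformly in $N>m$.

\st{Proof:} For $m\ge c(X)$ the Uniformity Lemma gives $\E\|x_\om\|^2\le G_m$. So $\|x_\om\|>mG_m$ with probability at most $1/m^2$.

Now choose $\alpha\in\La$ with $f_\alpha\ne0$, and $m_0$ with $\alpha\in\La_{m_0}$. For $S\subset[m_0,\infty)$ put $u_S=\langle f,U_S\psi_\alpha\rangle$. Then $u_\emptyset=f_\alpha$, and $\sum_S|u_S|^2<\infty$ by the Uniformity Lemma at level $m_0$.

Let $n=m-1\ge m_0$. We have
$$
\sqrt2\,\langle(J_n^-)^*x_\om,\psi_\alpha\rangle=\langle x_\om,\psi_\alpha-U_n\psi_\alpha\rangle=\sum_{S\subset[m,N)}\om_S\,(u_S-u_{S\cup\{n\}}).
$$
Therefore
$$
\E\,\bigl|\sqrt2\,\langle(J_n^-)^*x_\om,\psi_\alpha\rangle-f_\alpha\bigr|^2\le2\sum_{\emptyset\ne S\subset[n,\infty)}|u_S|^2 .
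$$
The right hand side does not depend on $N$. It tends to $0$ as $n\to\infty$, because the full series converges and each of its terms eventually drops out. By Chebyshev's inequality, $\|(J_n^-)^*x_\om\|\ge|f_\alpha|/2$ with probability tending to $1$. For large $m$ this bound exceeds $1/m$.

The vector $y_\om$ is treated in the same way, with $J_n^+$ in place of $J_n^-$. The lemma is proved.

\medskip

Fix $m\ge c(X)$ so large that for every $N>m$ at least half of the strings $\om$ are good. It will not change any more. For a good $\om$ take a test $p_\om\in\mathcal R_m$ that satisfies (7) for the pair $(x_\om,y_\om)$. For a bad $\om$ take $p_\om=0$. Put
$$
B=\sum_\om J_\om\,p_\om(t_m)\,J_\om^* .
$$
Then
$$
\operatorname{Re}\langle Bf,g\rangle=\E\operatorname{Re}\langle p_\om(t_m)x_\om,y_\om\rangle\ge\frac{\mu_m}2\,.
$$

The matrix $\wh B$ has other blocks besides $B$. They act only on the tail $f^N=\sum_{\la\notin\La_N}f_\la\psi_\la$, so $\wh Bf=Bf+\wh Bf^N$. By the Uniformity Lemma $\|\wh B\|_{X\to X}\le G_m$. Hence
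$$
\operatorname{Re}\langle\wh Bf,g\rangle\ge\frac{\mu_m}2-G_m\|f^N\|_X . \eqno{(9)}
$$

\sect{X. Gluing the tests together}

It remains to replace $\wh B$ by one polynomial in $T$. We get rid of the signs one at a time.

For $k=m,\dots,N$ and every string $\eta=(\eta_k,\dots,\eta_{N-1})$ we define a test $p_\eta\in\PP_k$. For $k=m$ these are the tests chosen above. For $\eta=(\eta_{k+1},\dots,\eta_{N-1})$ put
$$
p_\eta=p_{(-,\eta)}\vee p_{(+,\eta)}\in\PP_{k+1}.
$$
Consider the operators on $K_N$
$$
B_k=\sum_{\eta=(\eta_k,\dots,\eta_{N-1})}J_\eta\,p_\eta(t_k)\,J_\eta^* .
$$
Then $B_m=B$, and $B_N=p(t_N)$ for a single test $p\in\PP_N$.

Since $J_{(\pm,\eta)}=J_\eta J_k^\pm$, we have
$$
B_{k+1}-B_k=\sum_{\eta=(\eta_{k+1},\dots,\eta_{N-1})}J_\eta\,a_\eta\,J_\eta^*,
$$
where each $a_\eta$ is an operator on $K_{k+1}$ of the form estimated in (6). So $\|a_\eta\|\le\e_k/G_{k+1}$. The Uniformity Lemma at level $k+1$ gives
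$$
\|\wh{B_{k+1}}-\wh{B_k}\|_{X\to X}\le\e_k .
$$
Summing over $k$ and using (4), we obtain
$$
\|p(T_N)-\wh B\|_{X\to X}\le2\e_m\le\frac{\mu_m}4\,.
$$
Together with (8) and (9) this yields, for all large $N$,
$$
\operatorname{Re}\langle p(T)f,g\rangle\ge\frac{\mu_m}4-G_m\|f^N\|_X-\frac2N\,.
$$
The polynomial $p$ depends on $N$, but $m$ does not, and $\|f^N\|_X\to0$. So for large $N$ the right hand side is positive.

This proves $(*)$. In particular, we have part 2) of the Main Theorem, and part 1) for the exponent $2$.

\sect{XI. Extrapolation}

Let $Y$ be as in the theorem on function spaces. Since $Y$ is separable, its dual is $Y'$. Take nonzero $f\in Y$ and $g\in Y'$. Following Rubio de Francia, put
$$
u_1=\sum_{k\ge0}\frac{M^k|f|}{(2\|M\|_{Y\to Y})^k},\qquad
u_2=\sum_{k\ge0}\frac{M^k|g|}{(2\|M\|_{Y'\to Y'})^k},
$$
where $M$ is the maximal operator. Then $u_1\ge|f|$ and $u_2\ge|g|$, and the norms of $u_1,u_2$ are at most twice the norms of $f,g$. Also $Mu_i\le Cu_i$, where $C$ depends only on $Y$.

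It follows that $w=u_2/u_1$ is an $A_2$ weight with $[w]\le C^2$, and that
$$
\int|f|^2w\le\int u_1u_2,\qquad\int|g|^2w^{-1}\le\int u_1u_2,\qquad\int u_1u_2\le4\|f\|_Y\|g\|_{Y'} .
$$

So $Tf$ is defined as an element of $L^2(w)$. It does not depend on the weight used, because the minimum of two $A_2$ weights is again an $A_2$ weight. The norm of a Calder\'on--Zygmund operator on $L^2(w)$ is controlled by $[w]$. Hence $\int|Tf|\,|g|\le C'\|f\|_Y\|g\|_{Y'}$, and $T$ is bounded on $Y$.

Now apply $(*)$ to $X=L^2(w)$. We get a polynomial $p$ with $\int p(T)f\cdot\bar g\ne0$. As $f$ and $g$ were arbitrary, $T$ has no nontrivial closed invariant subspace in $Y$. The theorem on function spaces is proved.

Finally, let $Y=L^p(w)$ with $1<p<\infty$ and $w\in A_p$. Then $Y'=L^{p'}(w^{1-p'})$ and $w^{1-p'}\in A_{p'}$, so $M$ is bounded on both spaces by Muckenhoupt's theorem. This gives part 1) and completes the proof of the Main Theorem.

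\bigskip\bigskip

\centerline{\bf References}

\bigskip

\noindent[BCNV] C. Badea, F. Calderaro, W. Noor, L. Viana Reis, A Hilbert space counterexample to the invariant subset problem, arXiv:2612.17942.

\smallskip\noindent[Cl] Claude (Anthropic), counterexample to the invariant subspace problem on Hilbert space, 2026; reference [17] in [Ta].

\smallskip\noindent[En] P. Enflo, On the invariant subspace problem for Banach spaces, Acta Math. 158 (1987), 213--313.

\smallskip\noindent[GM] J. Garc\'{\i}a-Cuerva, J. M. Martell, Wavelet characterization of weighted spaces, J. Geom. Anal. 11 (2001), 241--264.

\smallskip\noindent[GJWZ] K. Guo, C. Jiang, P. Wang, Z. Zhu, Invariant subspace problem for trace-class perturbations of subnormal operators, arXiv:2611.28933.

\smallskip\noindent[Le] P. G. Lemari\'e-Rieusset, Ondelettes et poids de Muckenhoupt, Studia Math. 108 (1994), 127--147.

\smallskip\noindent[Lo] V. I. Lomonosov, Invariant subspaces for the family of operators which commute with a completely continuous operator, Funct. Anal. Appl. 7 (1973), 213--214.

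\smallskip\noindent[Me] Y. Meyer, Wavelets and Operators, Cambridge Univ. Press, 1992.

\smallskip\noindent[Op] OpenAI, Backward intertwiners and a transitive commutant, preprint, 2026.

\smallskip\noindent[Pe] V. V. Peller, Invariant subspaces of Toeplitz operators with piecewise continuous symbols, Proc. Amer. Math. Soc. 119 (1993), 171--178.

\smallskip\noindent[Re] C. J. Read, A solution to the invariant subspace problem on the space $l_1$, Bull. London Math. Soc. 17 (1985), 305--317.

\smallskip\noindent[RdF] J. L. Rubio de Francia, Factorization theory and $A_p$ weights, Amer. J. Math. 106 (1984), 533--547.

\smallskip\noindent[St] E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton Univ. Press, 1993.

\smallskip\noindent[Ta] T. Tao, A motivated explanation of the negative solution to the invariant subspace problem, arXiv:2612.21477.

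\end{document}
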